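\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AUT}{\mathcal{A}ut}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
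\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Crossed module models for algebraic group stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which algebraic group stacks of finite type over an arbitrary field come from crossed modules of algebraic groups. There is exactly one obstruction, a skew-symmetric form on an abelian variety with values in the cocharacters of a torus. In particular, every affine algebraic 2-group is a crossed module of affine algebraic groups. It follows that Noohi's method of butterflies, so far carried out for weighted projective stacks, describes every action of an algebraic group on every proper Deligne--Mumford stack. As an application, we solve the inverse problem for linear 2-groups over an algebraically closed field of characteristic zero: an algebraic 2-group with affine $\pi_0$ is the full automorphism 2-group of a smooth projective Deligne--Mumford stack if and only if its $\pi_1$ is finite.
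\end{abstract}
\maketitle

\section{Introduction}

The self-equivalences of an algebraic stack $\X$ form a group stack $\AUT\X$, and an action of a group stack $\HH$ on $\X$ is a weak morphism $\HH\to\AUT\X$. In \cite{No}, Noohi proposed to turn questions about such actions into questions about algebraic groups in two steps:
\begin{quote}
1) present $\HH$ and $\AUT\X$ by crossed modules of group schemes;\\
2) describe the weak morphisms between them by butterflies.
\end{quote}
The second step works in complete generality \cite{AlNo}. The first has been carried out by explicit computation, for weighted projective stacks \cite{BeNo,No} and for toric Deligne--Mumford stacks \cite{Ji}. Every group stack does come from a crossed module of \emph{sheaves} \cite[\S5.3]{AlNo}, but these sheaves are not representable in general. For Lie groups, finite-dimensional models can fail to exist, the standard example being the string 2-group \cite{SP}.

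In this paper we settle the first step over any field. We make no smoothness, connectedness or affineness assumption, and the field may be imperfect.

\medskip
\noindent{\em Organization of the paper}
\medskip

Sections \S\ref{S:Review}--\S\ref{S:Level} are devoted to an invariant of an algebraic 2-group $\G$, which we call its \emph{level}. Over an algebraic closure $\kb$, let $P$ be the largest abelian variety quotient of $(\pi_0\G)^0_{\red}$ and let $T$ be the maximal torus of $\pi_1\G$. The level is an element
$$\lambda(\G)\in X_*(T)\otimes\big(\Hom(P,P^\vee)/\NS(P)\big)\otimes\bbQ.$$
In \S\ref{S:Models} we prove that it is the only obstruction.

\begin{thm}\label{T:main}
Let $\G$ be an algebraic 2-group over a field $k$. The following are equivalent:
\begin{itemize}
\item[(i)] $\G$ is the group stack of a crossed module of algebraic groups;
\item[(ii)] $\G$ is the group stack of a crossed module $[I\to E]$ of algebraic groups with $I$ smooth, connected and commutative;
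\item[(iii)] $\lambda(\G)=0$.
\end{itemize}
They hold if $\pi_0\G$ is affine, and also if $(\pi_1\G)_{\kb}$ contains no non-trivial torus. If $\pi_0\G$ and $\pi_1\G$ are both affine, then $I$ and $E$ can be taken affine.
\end{thm}

One consequence is the analogue for 2-groups of the linearity of affine algebraic groups: an affine algebraic 2-group acts faithfully on the module category of a finite-dimensional algebra (Corollary \ref{C:linear}). The main ingredient of the proof is the computation of $H^3(BH,\Gm)$ for all smooth connected $H$ over $\kb$, including its $p$-torsion (Theorem \ref{T:Gm}). It allows us to kill the Postnikov class of $\G$ by a \emph{finite-dimensional} enlargement of the coefficients.

In \S\ref{S:Examples} we show that the level can be non-zero, even for the automorphisms of a smooth Artin stack, and that the theorem fails for affine 3-groups. We also decide which weighted projective general linear 2-groups split. In \S\ref{S:Actions} we return to actions (see Theorem \ref{T:actions}).

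\begin{thm}
Let $\X$ be a proper algebraic stack with finite diagonal over a field. Every open subgroup stack of finite type of $\AUT\X$ has a model $[I\to E]$ as in Theorem \ref{T:main}(ii), and this model acts strictly on a smooth groupoid presenting $\X$. Every action on $\X$ of an algebraic group, or of a crossed module of algebraic groups, is given by a butterfly of algebraic groups into such a model.
\end{thm}

Finally, in \S\ref{S:Realization} we use these models to find out which 2-groups occur as symmetries (see Theorem \ref{T:realization}).

\begin{thm}
Let $k$ be algebraically closed of characteristic zero, and let $\G$ be an algebraic 2-group over $k$ with $\pi_0\G$ affine. Then $\G\cong\AUT\X$ for a connected smooth proper Deligne--Mumford stack $\X$ with projective coarse space if and only if $\pi_1\G$ is finite.
\end{thm}

The closest algebraic predecessor of Theorem \ref{T:main} that we know of is a theorem of Drinfeld, stated in \cite[\S3.2]{Ka}. It says that $\Ext^2(J,-)$ is effaceable on finite commutative group schemes when $J$ is smooth, connected and commutative; this is the case of strictly commutative group stacks with $\pi_0=J$ and finite $\pi_1$. Strict models are also known for finite homotopy types \cite{El}, for connected \'etale stacky Lie groups \cite{TrZh} and, using pro-algebraic groups, for schematic homotopy types \cite{KPT}. The level is a form of Breen's commutator biextension \cite{Bre2}, and Example \ref{E:Heisenberg} is an algebraic counterpart of Ganter's categorical tori \cite{Ga}. The spectral sequence we use is standard, and was applied to $\Br(BG)$ in \cite{Lo}. For varieties, the realization problem is treated in \cite{Bri3,Fl}, and we borrow from these papers the idea of cutting down an automorphism group by blowing up invariant subvarieties.

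\tableofcontents

\section{Notation and terminology}

Sheaves, stacks and cohomology are taken on the big fppf site of a field $k$. For smooth coefficient groups, fppf and \'etale cohomology agree \cite[III, 11.7]{Gr}. An \emph{algebraic group} is a group scheme of finite type over $k$. A \emph{$G$-module} is a commutative algebraic group on which $G$ acts by automorphisms. We regard it as an abelian sheaf on $BG$. Morphisms of group stacks are always weak morphisms, and we use the same symbol for a crossed module and for its group stack. Characters and cocharacters are denoted by $X^*$ and $X_*$.

Let $H$ be a smooth connected algebraic group over an algebraically closed field. We use the theorems of Chevalley and Rosenlicht in the following form \cite{Bri2}. There is a smooth connected affine normal subgroup $L\subset H$ such that $P=H/L$ is an abelian variety. There is a smooth connected central subgroup $D\subset H$ such that $\OO(D)=k$ and $H/D$ is affine. We have $H=L\cdot D$. The letters $L$, $P$, $D$ will keep this meaning.

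\section{Review of algebraic 2-groups}\label{S:Review}

\begin{defn}
An \emph{algebraic 2-group} over $k$ is a group stack $\G$ whose underlying stack is algebraic, quasi-separated and of finite type. If it is only locally of finite type, we call $\G$ \emph{locally algebraic}. We write $G=\pi_0\G$ for the sheaf of isomorphism classes and $A=\pi_1\G$ for the sheaf of automorphisms of the unit.
\end{defn}

Translation identifies the inertia of $\G$ with $A\times\G$. The inertia is therefore flat, so $G$ is an algebraic space and $\G\to G$ is a gerbe \cite[Tag 06QJ]{St}. Quasi-separated group algebraic spaces locally of finite type over a field are schemes \cite[Lemma 4.2]{Ar}. Thus, for an algebraic 2-group, $G$ is an algebraic group and $A$ is a $G$-module. We call $\G$ \emph{affine} if $G$ and $A$ are affine.

The map $B\G\to BG$ is a 2-gerbe banded by $A$, trivialized over the base point $*$. It is classified by its \emph{Postnikov class}
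$$\kappa_*(\G)\in H^3(BG,*\,;A);$$
see \cite{Bre1} or \cite[\S7.2.2]{Lu}. Every class occurs. The class is compatible with pullback along $G'\to G$ and with pushout along $A\to A'$. It vanishes if and only if $\G$ is \emph{split}, which means that $\G\to G$ has a section as a morphism of group stacks. We write $\kappa(\G)$ for its image in $H^3(BG,A)$. There is an exact sequence
\begin{equation}\label{Eq:pointed}
H^2(k,A)\to H^3(BG,*\,;A)\to H^3(BG,A).
\end{equation}

The nerve of $G$ gives a spectral sequence
\begin{equation}\label{Eq:ss}
E_1^{i,j}=N^{i,j}\Rightarrow H^{i+j}(BG,A),
\end{equation}
where $N^{i,j}\subset H^j(G^i,A)$ is the group of normalized classes, those which vanish on each of the subschemes $\{g_s=1\}$. Over an algebraically closed field $N^{0,j}=0$ for $j>0$. In that case $\kappa_*=\kappa$, and $H^3(BG,A)$ is built from subquotients of $N^{3,0}$, $N^{2,1}$ and $N^{1,2}$.

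\begin{lem}\label{L:models}
Let $\G$ be an algebraic 2-group.
\begin{itemize}
\item[(i)] Let $E\to\G$ be a morphism from an algebraic group such that $E\to G$ is faithfully flat. Then $K=E\times_{\G}\Spec k$ is an algebraic group, an extension of $\ker(E\to G)$ by $A$, and $\G\cong[K\to E]$.
\item[(ii)] Let $A\subset I$ be an embedding of $G$-modules which kills $\kappa_*(\G)$. Then $\G\cong[I\to E]$, where $E$ is an extension of $G$ by $I/A$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), $K\to\ker(E\to G)$ is an $A$-torsor, so $K$ is an algebraic group. The kernel of an essentially surjective morphism from a sheaf of groups is a crossed module which presents the target \cite[\S5.3]{AlNo}.

For (ii), let $\G\to\G_I$ be the pushout and $s\colon G\to\G_I$ a section. Put $E=\G\times_{\G_I}G$. Since $A\to I$ is injective, $E$ has no non-trivial automorphisms, so it is an algebraic group. Being a section of an $I$-gerbe, $s$ is an $I$-torsor, with kernel $I$. The same then holds for $E\to\G$, and we apply (i).
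\end{proof}

\section{Extensions of connected groups by $B\Gm$}\label{S:Gm}

In this section $k$ is algebraically closed and $H$ is a smooth connected algebraic group. Cohomology has coefficients in $\Gm$ unless others are indicated. We regard $\NS(P)$ as a subgroup of $\Hom(P,P^\vee)$ in the usual way.

\begin{thm}\label{T:Gm}
\begin{itemize}
\item[(i)] The pullback $H^3(BP)\to H^3(BH)$ is bijective. In particular, $H^3(BH)=0$ if $H$ is affine.
\item[(ii)] The group $H^3(BP)$ is torsion-free. It contains $\Hom(P,P^\vee)/\NS(P)$, functorially in $P$, and the quotient is torsion.
\end{itemize}
\end{thm}

We begin with a lemma on fibrations.

\begin{lem}\label{L:fibration}
Let $H$ act on a smooth connected stack $F$. Assume that $H^2(F)=0$ and that, for every smooth connected variety $X$,
$$H^0(X\times F)=H^0(X),\qquad \Pic(X\times F)=\Pic X\oplus\Pic F.$$
Then $H^3(BH)\to H^3([F/H])$ is injective. It is bijective if in addition $H^3(F)=0$ and $H^2(X\times F)=H^2(X)$ for all such $X$.
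\end{lem}

\begin{proof}
Let $C$ be the cone of $R\Gamma(BH)\to R\Gamma([F/H])$. As $F$ has a $k$-point, the maps $H^j(H^i)\to H^j(H^i\times F)$ are injective. So there is a spectral sequence converging to $H^*(C)$ whose $j$-th row is the normalized complex of the cosimplicial group $H^j(H^\bullet\times F)/H^j(H^\bullet)$. The row $j=0$ vanishes. For $j=1$ all codegeneracies are isomorphisms, so this row is concentrated in $i=0$. Hence $H^2(C)$ is a subquotient of $H^2(F)=0$, which gives injectivity. Under the additional hypotheses the row $j=2$ vanishes as well, and $H^3(C)$ is a subquotient of $H^3(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Gm}(i)]
First let $F=BK$ with $K=\Ga$ or $\Gm$, and compute $H^*(X\times BK)$ from the nerve of $K$. We have
$$\OO(X\times K^i)^\times=\OO(X)^\times\times X^*(K)^i,\qquad \Pic(X\times K^i)=\Pic X.$$
So the only non-zero normalized term with $i\geq1$ and $j\leq 1$ is $X^*(K)$, in position $(1,0)$. The column $i=0$ splits off. It follows that $H^0$ and $H^2$ of $X\times BK$ are those of $X$, and that $\Pic(X\times BK)=\Pic X\oplus X^*(K)$. Moreover, $H^3(BK)$ is a subquotient of $\Br(K)$, which is zero by Tsen's theorem. Thus $F$ satisfies all the hypotheses of Lemma \ref{L:fibration}.

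Next let $B_0\subset L$ be a Borel subgroup. The flag variety $L/B_0$ is projective and rational, and $H^1(L/B_0,\OO)=0$. Smooth projective rational varieties over $k$ have trivial Brauer group, in every characteristic \cite[Chapter 6]{CTS}. So $L/B_0$ satisfies the first set of hypotheses of the lemma.

Put $R=B_0\cdot D$. The subgroup scheme $L\cap D$ is central in $L$, hence contained in $B_0$. Therefore $R\cap L=B_0$, and we have $R/B_0=P$ and $H/R=L/B_0$. By the lemma, $H^3(BH)\to H^3(BR)$ is injective. The group $B_0$ has a chain of normal subgroups with successive quotients $\Ga$ or $\Gm$, and these are normal in $R$ because $D$ is central. Applying the lemma to each step, we find that $H^3(BP)\to H^3(BR)$ is bijective. This map factors through $H^3(BH)$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Gm}(ii)]
Consider \eqref{Eq:ss} for $P$. We have $N^{i,0}=0$ for $i>0$. By the theorem of the cube, the row $j=1$ is the complex
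$$\Pic P\to\Hom(P,P^\vee)$$
in degrees $1$ and $2$, whose image is $\NS(P)$. Finally, $N^{1,2}\subset\Br(P)$ is torsion. This proves the second assertion.

Suppose that $c\in H^3(BP)$ is killed by a prime $\ell$. Then $c$ comes from $H^3(BP,\mu_\ell)$, which is built from subquotients of $H^1(P^2,\mu_\ell)$ and $H^2(P,\mu_\ell)$. We claim that pullback along multiplication by $\ell$ kills these two groups. For $\ell\neq\operatorname{char}k$ this holds because the cohomology of an abelian variety is generated by $H^1$. For $\ell=\operatorname{char}k$, multiplication by $\ell$ factors through the Frobenius. On a smooth variety $X$ we have
$$H^j(X,\mu_\ell)=H^{j-1}_{\text{\'et}}\big(X,\OO^\times/\OO^{\times\ell}\big),$$
and the absolute Frobenius acts on this group by raising to the power $\ell$, that is, by zero. The claim follows, and so $[\ell^2]^*c=0$.

Let $\G$ be the 2-group with $\pi_0=P$, $\pi_1=\Gm$ and class $c$. We have shown that $[\ell^2]\colon P\to P$ lifts to $\G$. By Lemma \ref{L:models}(i), $\G\cong[K\to P]$, where $K$ is an extension of $P[\ell^2]$ by $\Gm$. Since $K$ is affine and $\OO(P)=k$, the action of $P$ on $K$ is trivial. The Peiffer identity then shows that $K$ is commutative. A commutative extension of a finite group scheme by $\Gm$ splits over an algebraically closed field. A splitting gives a sub crossed module $[P[\ell^2]\to P]$ of $[K\to P]$, and this is a section of $\G\to\pi_0\G$. Hence $c=0$.
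\end{proof}

\section{The level of an algebraic 2-group}\label{S:Level}

We keep the assumptions of \S\ref{S:Gm} until Definition \ref{D:level}. Put
$$\Lambda(P)=\big(\Hom(P,P^\vee)/\NS(P)\big)\otimes\bbQ.$$
The map $u\mapsto u-u^\vee$ identifies $\Lambda(P)$ with the space of skew-symmetric elements of $\Hom(P,P^\vee)\otimes\bbQ$.

\begin{lem}\label{L:semiabelian}
Let $S$ be a semi-abelian variety with maximal torus $T$, and let $H$ act trivially on $S$. Then
$$H^3(BH,S)\otimes\bbQ\cong H^3(BH,T)\otimes\bbQ\cong X_*(T)\otimes\Lambda(P).$$
\end{lem}

\begin{proof}
The second isomorphism is Theorem \ref{T:Gm}. For the first, it is enough to show that $H^n(BH,Q)$ is torsion for $n\geq2$, where $Q$ is the abelian variety $S/T$. Every pointed morphism $H^i\to Q$ is a homomorphism, so $N^{i,0}=0$ for $i\geq 2$. If $X$ is a smooth connected variety with generic point $\iota\colon\eta\to X$, then $Q=\iota_*\iota^*Q$ on the \'etale site of $X$, by Weil's extension theorem. Galois cohomology is torsion in positive degrees, so the Leray spectral sequence of $\iota$ shows that $H^j(X,Q)$ is torsion for $j>0$. Now apply \eqref{Eq:ss}.
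\end{proof}

Let $A$ be any $H$-module, and let $A_u$ be its largest smooth connected unipotent subgroup. Then $S=(A/A_u)^0_{\red}$ is a semi-abelian variety, and the maximal torus $T$ of $A$ maps isomorphically to that of $S$. As $H$ is smooth, $A_u$ and $S$ are $H$-modules. The action on $S$ is trivial, because $H$ is connected and the torsion points of order prime to the characteristic are dense in $S$. For sufficiently divisible $n$, multiplication by $n$ on $A/A_u$ induces a surjective map of $H$-modules
$$q_n\colon A\to S.$$
For $\kappa\in H^3(BH,A)$ we put
$$\lambda(\kappa)=\tfrac1n\,q_n(\kappa)\in H^3(BH,S)\otimes\bbQ=X_*(T)\otimes\Lambda(P).$$
This does not depend on $n$.

\begin{lem}\label{L:level}
\begin{itemize}
\item[(i)] Let $f\colon H'\to H$ be a surjection of smooth connected groups. If $\lambda(f^*\kappa)=0$, then $\lambda(\kappa)=0$.
\item[(ii)] If $\lambda(\kappa)=0$, then $\kappa$ comes from a submodule $A_0\subset A$ such that $A/A_0$ is a semi-abelian variety and $A_0=M\times U$ as an $H$-module, with $M$ finite of multiplicative type and $U$ unipotent.
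\end{itemize}
\end{lem}

\begin{proof}
The map $\bar f\colon P'\to P$ induced by $f$ is surjective, so it has a section up to isogeny. Hence the pullback $u\mapsto\bar f^\vee u\bar f$ is injective on skew-symmetric homomorphisms. This proves (i).

If $\lambda(\kappa)=0$, then $q_n(\kappa)$ is torsion, and it vanishes once we replace $n$ by a multiple. Then $\kappa$ comes from $A_0=\ker q_n$. This is an extension of a finite group scheme by $A_u$, so it is affine and contains no non-trivial torus. Over a perfect field, a commutative affine algebraic group is canonically the product of its multiplicative and unipotent parts. Both parts are stable under the smooth group $H$.
\end{proof}

\begin{defn}\label{D:level}
Let $\G$ be an algebraic 2-group over an arbitrary field $k$, and put $H=(G_{\kb})^0_{\red}$. The \emph{level} $\lambda(\G)$ is $\lambda(\kappa)$, where $\kappa$ is the restriction of $\kappa(\G)$ to $BH$.
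\end{defn}

\section{Existence of crossed module models}\label{S:Models}

By Lemma \ref{L:models}, our task is to kill the Postnikov class by enlarging $A$. The module of all morphisms $G\to A$ is the natural candidate, but it is far too large, and it need not be acyclic. We first deal with smooth connected groups over $\kb$. We then coinduce along a finite morphism, an operation which preserves representability.

\subsection{Smooth connected groups}

In this subsection $k$ is algebraically closed and $H$ is smooth and connected.

\begin{lem}\label{L:unipotent}
Let $U$ be a unipotent $H$-module and $\kappa\in H^3(BH,U)$. Then $\kappa$ is killed by an embedding of $U$ in a smooth connected unipotent $H$-module.
\end{lem}

\begin{proof}
We first show that $H^3(BD,\Ga)=0$. Since $\OO(D)=k$, the ring $H^*(D,\OO)$ is the exterior algebra on $H^1(D,\OO)$, by a theorem of Brion \cite{Bri1}. By the K\"unneth formula, $N^{3,0}=N^{2,1}=0$. The differential $N^{1,2}\to N^{2,2}$ is, up to sign, the map $x\wedge y\mapsto x\otimes y-y\otimes x$, and this is injective in every characteristic.

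Forgetting the action, embed $U$ in a group $W=W_m^r$. In characteristic $p>0$, $W_m$ is the group of Witt vectors of length $m$, and such an embedding exists by \cite[V, \S1, 2.5]{DG}. In characteristic zero we take $m=1$ and $W_1=\Ga$. The group $D$ acts trivially on the affine scheme $U$. So, writing $f\colon BD\to BH$ for the natural map, we get a monomorphism $U\to f_*W$. The morphism $f$ is affine and $W$ is an iterated extension of copies of $\Ga$. Hence $R^jf_*W=0$ for $j>0$, and
$$H^3(BH,f_*W)=H^3(BD,W)=0.$$

It remains to approximate $f_*W$ by algebraic groups. Its value on a $k$-algebra $R$ is $W(R\otimes\OO(H/D))$, with $H$ acting by translation. Let $V\subset\OO(H/D)$ be a finite-dimensional $H$-stable subspace containing $1$, and let $V^{(n)}$ be the span of the $n$-fold products of its elements. Define
$$I_V(R)=\big\{(a_0,\dots,a_{m-1})\ :\ a_s\in R\otimes V^{(p^s)}\big\}^r;$$
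in characteristic zero this just means $(R\otimes V)^r$. The $s$-th Witt polynomials for the sum and the negative are isobaric of weight $p^s$. Therefore $I_V$ is an $H$-stable subgroup of $f_*W$. It is represented by a unipotent group whose underlying scheme is an affine space, and $f_*W$ is the filtered union of the $I_V$. The terms of \eqref{Eq:ss} commute with filtered colimits, since the schemes $H^i$ are quasi-compact and separated. So for large $V$, the module $I_V$ contains $U$ and kills $\kappa$.
\end{proof}

\begin{prop}\label{P:connected}
Let $A$ be an $H$-module and let $\kappa\in H^3(BH,A)$ satisfy $\lambda(\kappa)=0$. Then $\kappa$ is killed by an embedding of $A$ in a smooth connected $H$-module $I$. If $A$ is affine, $I$ can be taken affine. If $A$ is finite of multiplicative type, $I$ can be taken to be a torus.
\end{prop}

\begin{proof}
By Lemma \ref{L:level}(ii), $\kappa$ is the image of a class $(\kappa_M,\kappa_U)$ with coefficients in $A_0=M\times U$. The connected group $H$ acts trivially on $M$. Embed $M$ in a torus $T_0$ with trivial action. The image of $\kappa_M$ in $H^3(BH,T_0)$ is torsion, so it is zero by Theorem \ref{T:Gm}. By Lemma \ref{L:unipotent}, $\kappa_U$ is killed by an embedding $U\subset U_0$ with $U_0$ smooth, connected and unipotent.

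Let $I$ be the pushout of $A$ along $A_0\subset T_0\times U_0$. Then $A\to I$ is an embedding which kills $\kappa$. Since $I$ is an extension of the semi-abelian variety $A/A_0$ by $T_0\times U_0$, it is smooth and connected, and it is affine if $A$ is. If $A$ is finite of multiplicative type, then $A=M$ and we can take $I=T_0$.
\end{proof}

\subsection{The general case}

Now $k$ is an arbitrary field.

\begin{prop}\label{P:efface}
Let $\G$ be an algebraic 2-group with $\lambda(\G)=0$. Then $\kappa_*(\G)$ is killed by an embedding of $A$ in a smooth connected $G$-module $I$, which is affine if $A$ is. If $k$ is algebraically closed, $G$ is smooth and $A$ is finite of multiplicative type, then $I$ can be taken to be a torus.
\end{prop}

\begin{proof}
Apply Proposition \ref{P:connected} to $H=(G_{\kb})^0_{\red}$. We obtain an embedding $A_{\kb}\subset I'$ which kills the restriction of $\kappa(\G)$. The subgroup $H$, the module $I'$ and the embedding descend to a finite extension $k'$ of $k$, and we keep the same names for them. By \eqref{Eq:ss} and the continuity of \'etale cohomology, we may enlarge $k'$ so that the image of $\kappa(\G)$ in $H^3(BH,I')$ vanishes over $k'$.

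Consider the morphism of $k$-stacks $f\colon BH\to BG$. Its fibre over the base point is the non-empty finite $k$-scheme $Z=G_{k'}/H$. So $f$ is representable, finite and faithfully flat, and $A\to f_*I'$ is a monomorphism.

Let $I'_Z$ be the twist of $I'$ by the $H$-torsor $G_{k'}\to Z$. This is a smooth group scheme over the Artinian scheme $Z$. Every finite subset of it lies in an affine open, since this is true over $Z_{\red}$, where it is quasi-projective. The underlying group of $f_*I'$ is the Weil restriction $R_{Z/k}(I'_Z)$, which is a smooth algebraic group by \cite[7.6, Theorem 4 and Proposition 5]{BLR}. Over $\kb$ it is an iterated extension of a power of $I'$ by vector groups. So it is connected, it is affine if $I'$ is, and it is a torus if $I'$ is a torus and $Z$ is \'etale.

Since $I'$ is smooth, its cohomology can be computed in the \'etale topology, where finite morphisms have no higher direct images. Hence $R^jf_*I'=0$ for $j>0$, and
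$$H^3(BG,f_*I')=H^3(BH,I').$$
Thus the embedding of $A$ in $I''=f_*I'$ kills $\kappa(\G)$.

By \eqref{Eq:pointed}, the image of $\kappa_*(\G)$ comes from a class in $H^2(k,I'')$. This class dies over a finite separable extension $k''$, so it dies in the cohomology of $I=R_{k''/k}(I''_{k''})$. This $G$-module has the required properties. For the last assertion, note that $k''=k'=k$ and that $Z$ is \'etale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Proposition \ref{P:efface} and Lemma \ref{L:models}(ii) show that (iii) implies (ii), together with the assertion about affine models. Clearly (ii) implies (i). Suppose that $\G\cong[G_1\to G_0]$. Then $G_0\to G$ lifts to $\G$, so it kills $\kappa(\G)$. It induces a surjection of reduced identity components over $\kb$, and $\lambda(\G)=0$ by Lemma \ref{L:level}(i). Finally, the level lies in $X_*(T)\otimes\Lambda(P)$, which is zero if $P$ or $T$ is trivial.
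\end{proof}

For a finite-dimensional commutative $k$-algebra $R$, the $k$-linear self-equivalences of the category of $R$-modules form the 2-group $[R^\times\to\Aut R]$, with trivial boundary map.

\begin{cor}\label{C:linear}
An algebraic 2-group $\G$ is affine if and only if, for some such $R$, there is a morphism $\G\to[R^\times\to\Aut R]$ which is a monomorphism on $\pi_0$ and on $\pi_1$.
\end{cor}

\begin{proof}
The condition is clearly sufficient. If $\G$ is affine, Proposition \ref{P:efface} gives a morphism from $\G$ to a split 2-group $[I\to G]$, with $I$ affine and trivial boundary map, which is a monomorphism on $\pi_0$ and $\pi_1$. Choose a faithful representation $V$ of $I\rtimes G$. The image $R_1$ of the algebra $\OO(I)^\vee$ in $\End V$ is commutative and $G$-stable, and $I\subset R_1^\times$. Take $R=R_1\times(k\oplus V)$, where $V$ is an ideal of square zero.
\end{proof}

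\section{Some examples}\label{S:Examples}

In this section $k$ is algebraically closed.

\begin{ex}\label{E:Heisenberg}
\emph{A stack whose automorphisms have no model.} Let $Q$ be a non-zero abelian variety and $\X=Q\times B\Gm$. The identity component $\G$ of $\AUT\X$ consists of the maps
$$(x,\mathcal M)\mapsto(x+a,\ \mathcal M\otimes\mathcal L_x),$$
where $a$ is a point of $Q$ and $\mathcal L$ is an algebraically trivial line bundle on $Q$. So $\pi_0\G=Q\times Q^\vee$ and $\pi_1\G=\Gm$. The normalized Poincar\'e bundle trivializes the gerbe $\G\to\pi_0\G$. We have $\mathcal L_{x+a'}\cong\mathcal L_x\otimes\mathcal L_{a'}$ for normalized $\mathcal L$. Hence the product of $(a,\mathcal L)$ and $(a',\mathcal L')$ in $\G$ differs from their sum by the line $\mathcal L_{a'}$. Up to sign and transposition, $\kappa(\G)$ is therefore represented by the homomorphism
$$Q\times Q^\vee\to Q^\vee\times Q,\qquad(a,\mathcal L)\mapsto(\mathcal L,0).$$
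This is not symmetric, so $\lambda(\G)\neq0$, and $\G$ is not a crossed module of algebraic groups. More generally, by Theorem \ref{T:Gm}, every element of $X_*(T)\otimes\Lambda(P)$ has a non-zero multiple which is the level of some 2-group.
\end{ex}

\begin{ex}\label{E:linear}
\emph{Connected linear groups.} Let $H$ be smooth, connected and affine. Units on $H^i$ are characters up to scalars, and $\Pic(H\times H)=\Pic H\oplus\Pic H$. So \eqref{Eq:ss} gives the well-known identity $H^2(BH,\Gm)=\Pic H$. If $A$ is of multiplicative type, we resolve it by two tori and apply Theorem \ref{T:Gm}. We find that the 2-groups with $\pi_0=H$ and $\pi_1=A$ are classified by
$$H^3(BH,A)\cong\Ext^1_{\bbZ}\big(X^*(A),\Pic H\big).$$
\end{ex}

\begin{ex}
\emph{Weighted projective general linear 2-groups.} Consider the weighted projective stack with distinct weights $m_1,\dots,m_t$, of multiplicities $r_1,\dots,r_t$, where $\sum r_s\geq2$. By \cite[Theorems 6.3 and 7.7]{No}, its automorphism 2-group is $[\Gm\to E]$, where $E$ is the semi-direct product of a smooth connected unipotent group and $\prod\GL(r_s)$. Put
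$$d=\gcd(m_1,\dots,m_t),\qquad g=\gcd(r_1m_1/d,\dots,r_tm_t/d),$$
and let $H$ be the cokernel of $\Gm\to E$. The exact sequence
$$X^*(E)\to X^*(\Gm/\mu_d)\to\Pic H\to\Pic E=0$$
shows that $\Pic H\cong\bbZ/g$, generated by the class of the extension $E\to H$. The Postnikov class is the image of this generator in $H^3(BH,\mu_d)\cong\bbZ/\gcd(d,g)$. So the 2-group splits if and only if $\gcd(d,g)=1$. The case where all $r_s=1$ is \cite[Proposition 8.7]{No}.
\end{ex}

\begin{ex}
\emph{3-groups.} Let $k=\mathbb C$ and $n>1$. The class $c_2\in H^4(B\SL_2,\bbZ/n)$ is non-zero. It defines a 3-group with $\pi_0=\SL_2$, $\pi_1=0$ and $\pi_2=\bbZ/n$. Every surjection from an algebraic group onto $\SL_2$ has a section, by Levi's theorem, and so cannot kill $c_2$. Hence this 3-group receives no surjection from an algebraic group. In particular it has no model by a simplicial algebraic group.
\end{ex}

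\section{Actions on proper stacks}\label{S:Actions}

Let $\X$ be a proper algebraic stack with finite diagonal over a field $k$, for example a proper Deligne--Mumford stack. The stack of endomorphisms of $\X$ is algebraic, quasi-separated and locally of finite type \cite[Theorem 1.2]{HaRy}. An equivalence is the same as an endomorphism together with a left inverse and a right inverse. So $\AUT\X$ is a fibre product of stacks of this kind, and it is a locally algebraic 2-group. Its $\pi_1$ is the group of sections of the inertia stack of $\X$.

\begin{thm}\label{T:actions}
Let $\G\subset\AUT\X$ be an open subgroup stack of finite type.
\begin{itemize}
\item[(i)] We have $\G\cong[I\to E]$, where $I$ and $E$ are algebraic groups and $I$ is smooth, connected and commutative.
\item[(ii)] There is a smooth atlas $X\to\X$ such that the action of $\G$ on $\X$ comes from a strict action of $[I\to E]$ on the groupoid $X\times_{\X}X\rightrightarrows X$.
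\item[(iii)] Let $[H_1\to H_0]$ be a crossed module of algebraic groups. Every action of it on $\X$ factors through some such $\G$. The groupoid of actions through $\G$ is equivalent to the groupoid of butterflies from $[H_1\to H_0]$ to $[I\to E]$ whose middle term is an algebraic group.
\end{itemize}
\end{thm}

\begin{proof}
A torus in $(\pi_1\G)_{\kb}$ gives a homomorphism from a torus to the inertia, which is a finite group scheme over $\X_{\kb}$. Such a homomorphism is trivial, by the rigidity of groups of multiplicative type. So (i) follows from Theorem \ref{T:main}.

The group $E$ acts on $\X$ through $\G$. The quotient $[\X/E]$ is algebraic, and $\X\to[\X/E]$ is an $E$-torsor \cite[Theorem 4.1]{Ro}. Pull back a smooth atlas of $[\X/E]$. We obtain an algebraic space $X$ with an $E$-action and an equivariant smooth surjection $X\to\X$. Thus $E$ acts on $X\times_\X X\rightrightarrows X$ by automorphisms of groupoids. A section $i$ of $I$ is an arrow from $1$ to $\partial i$ in $\G$, so it gives a natural transformation from the identity of this groupoid to the action of $\partial i$. These transformations are compatible with products in $I$ and with the action of $E$, because $\G\to\AUT\X$ is a monoidal functor. This is the strict action in (ii).

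In (iii), the image of $H_0$ in the \'etale group of components of $\pi_0\AUT\X$ is finite, and we let $\G$ be its preimage. Morphisms to $\G$ correspond to butterflies of sheaves \cite[Theorem 5.3]{No}. The middle term of such a butterfly is an extension of $H_0$ by $I$, hence an algebraic group.
\end{proof}

For the rest of the paper, $k$ is algebraically closed of characteristic zero. Then a proper stack $\X$ with finite diagonal is Deligne--Mumford. Its inertia is unramified and is killed by a positive integer. So $\pi_1\AUT\X$ is killed by that integer, and is finite. By Proposition \ref{P:efface} we may take $I$ to be a torus in Theorem \ref{T:actions}. This gives a version of \cite[Theorem 9.1]{No} for all proper Deligne--Mumford stacks.

\begin{cor}
There is a smooth atlas $X\to\X$ to which every action on $\X$ of a connected linear algebraic group $H$ with $\Pic H=0$ lifts.
\end{cor}

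\begin{proof}
Take for $\G$ the identity component of $\AUT\X$, with $I$ a torus, and let $X$ be as in Theorem \ref{T:actions}(ii). Given $H\to\G$, the group $H\times_\G E$ is a central extension of $H$ by $I$. It splits, because $H^2(BH,\Gm)=\Pic H=0$ (Example \ref{E:linear}). So the action lifts to a homomorphism $H\to E$.
\end{proof}

In characteristic zero we can also treat the whole of $\AUT\X$, which may have infinitely many components.

\begin{prop}
Every locally algebraic 2-group $\G$ with finite $\pi_1$, in particular $\AUT\X$, comes from a crossed module $[G_1\to G_0]$ of group schemes locally of finite type, with $G_1$ \'etale.
\end{prop}

\begin{proof}
Let $\G^0$ be the identity component and $H=\pi_0\G^0$. The \'etale fundamental group $\Pi$ of $H$ is abelian and topologically finitely generated. Let $H_n\to H$ be the isogeny corresponding to $n\Pi$. Automorphisms of $H$ lift uniquely to $H_n$, and central extensions of $H$ by finite abelian groups killed by $n$ split over $H_n$.

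By Proposition \ref{P:connected}, $\kappa(\G^0)$ is the coboundary of a class $e\in H^2(BH,J)$, where $J$ is a torus. The exact sequence $P^\vee(k)\to H^2(BH,\Gm)\to\Pic L$ shows that $H^2(BH,J)$ is the sum of a divisible group and a finite group. The coboundary kills the divisible part, so we may assume that $ne=0$ for some $n>0$. Then $e$ comes from $H^2(BH,J[n])$ and dies on $H_n$. Hence $H_n\to H$ has a lift $u\colon H_n\to\G^0$.

Two such lifts differ by a central extension of $H_n$ by $A$, and lifts have no non-trivial automorphisms. So all of them become uniquely isomorphic on $H'=H_{n|A|}$. Call the common restriction $v\colon H'\to\G^0$. Choose a free group $F$ and a morphism $F\to\G$ which meets every component. Conjugation by $\gamma\in F$ is a self-equivalence $c_\gamma$ of $\G^0$, and it induces automorphisms $\gamma$ of $H_n$ and $H'$. As $c_\gamma u\gamma^{-1}$ is another lift, there is a unique isomorphism of lifts $c_\gamma v\cong v\gamma$. By uniqueness these isomorphisms are coherent, so they define a morphism $H'\rtimes F\to\G$. It is \'etale and surjective, and we conclude as in Lemma \ref{L:models}(i).
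\end{proof}

\section{2-groups as automorphism groups of smooth stacks}\label{S:Realization}

Recall that $k$ is algebraically closed of characteristic zero.

\begin{thm}\label{T:realization}
Let $\G$ be an algebraic 2-group with $G=\pi_0\G$ affine. There is a connected smooth proper Deligne--Mumford stack $\X$ with projective coarse space and with $\AUT\X\cong\G$ if and only if $A=\pi_1\G$ is finite. In that case the coarse space can be taken rational.
\end{thm}

\begin{proof}
Necessity was shown in \S\ref{S:Actions}. Suppose that $A$ is finite. By Proposition \ref{P:efface} and Lemma \ref{L:models}, $\G\cong[I\to E]$, where $I$ is a torus and $E$ is a linear algebraic group. The torus $J=I/A$ is normal in $E$, and $E/J=G$. If $E$ acts on a stack $\ZZ$, then $G$ acts on $[\ZZ/J]$. Moreover $\G$ acts on the $A$-gerbe $[\ZZ/I]$ over $[\ZZ/J]$, since $[\ZZ/I]$ is the fibre of $[\ZZ/E]\to BE\to B\G$. We will construct $\ZZ$ so that there are no other automorphisms.

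\medskip
\noindent\emph{Step 1: a proper quotient.}
Let $V_0\neq0$ be a faithful representation of $E$, and put
$$V=(V_0\oplus V_0^\vee\oplus k)^{\oplus m},\qquad m>\dim V_0.$$
Let $\Omega\subset\bbP(V)$ be the set of lines having a non-zero component in every weight space of $J$. It is $E$-stable, and its complement has codimension at least $2$. The set of weights is symmetric, contains $0$ and generates $X^*(J)$. So the points of $\Omega$ are stable for $J$ and have trivial stabilizer in $J$.

We apply Kirwan's partial desingularization \cite{Ki}, in the form of \cite[Theorem 2.11]{EdRy}. One blows up the locus of semistable points with stabilizer of maximal positive dimension, removes the unstable points, and repeats. All these loci are $E$-stable, since $E$ normalizes $J$. The result is a smooth $E$-variety $Z_0$ containing $\Omega$ as a dense open subset, such that $[Z_0/J]$ is a proper Deligne--Mumford stack with projective coarse space $Y$. The variety $Y$ is normal, rational and of positive dimension.

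The group $G$ acts faithfully on $Y$. Indeed, if $e\in E$ acts trivially, then for a general $v\in V$ we have $ev=cjv$ with $c\in k^\times$ and $j\in J$. The trivial summand of $V$ forces $c=1$. The components of $v$ in the copies of $V_0$ span $V_0$, so $e=j$.

\medskip
\noindent\emph{Step 2: closed subsets which determine $G$.}
By \cite{Su}, there is an equivariant embedding $Y\subset\bbP(W)$, where $W$ is a representation of $G$ of dimension $w\geq 2$. Then $G\subset\PGL(W)$. Let $G$ act on $Q=\bbP(\End W)$ by left multiplication, and put $Y_1=Y\times Q$. Fix a linear form $\xi$ on $W$ which is non-zero. The equations
$$\det q=0\qquad\text{and}\qquad\xi\big(\operatorname{adj}(q)\,y\big)=0$$
define $G$-invariant Cartier divisors $\Theta_0$ and $\Theta_1$ on $Y_1$, with line bundles $\OO(0,w)$ and $\OO(1,w-1)$. Let $\Gamma$ be the product of $\Aut Q$ and the group of automorphisms of $Y$ which fix the class of $\OO_Y(w)$. This is a linear algebraic group acting on $Y_1$.

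We claim that an element $\varphi=(\varphi_1,\varphi_2)$ of $\Gamma$ which preserves every $G$-stable closed subset of $Y_1$ lies in $G$. Such a $\varphi$ preserves every $G$-orbit. So for each $(y,q)$ there is a $g\in G$ with $\varphi_1(y)=gy$ and $\varphi_2(q)=gq$. If $q$ is invertible, the second equation determines $g$, which is therefore independent of $y$. By faithfulness, the first equation then shows that $g$ is independent of $q$. This proves the claim.

Since $\Gamma$ is noetherian, there are finitely many proper $G$-stable closed subsets $C_1,\dots,C_s$ of $Y_1$ whose common stabilizer in $\Gamma$ is $G$. We include among them the supports of $\Theta_0$ and $\Theta_1$.

\medskip
\noindent\emph{Step 3: construction of $\X$.}
Put $Z_1=Z_0\times Q$. By functorial principalization \cite[Theorem 3.26 and Proposition 3.9.1]{Ko}, there is an $E$-equivariant projective birational morphism $Z_2\to Z_1$, with $Z_2$ smooth, such that the preimage of each $C_i$ in $Z_2$ is a divisor and the union $\Delta$ of these divisors has simple normal crossings. Group the components of $\Delta$ into $E$-orbits $\Delta_1,\dots,\Delta_t$. Choose distinct primes $\ell_1,\dots,\ell_t$ which divide neither $|A|$ nor the order of any stabilizer of $[Z_2/J]$.

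Let $\ZZ\to Z_2$ be the iterated root stack \cite{Ca} obtained by taking an $\ell_a$-th root of each irreducible component of $\Delta_a$, for every $a$. It is smooth, and $E$ acts on it. Put
$$\Y=[\ZZ/J],\qquad\X=[\ZZ/I].$$
These are connected smooth proper Deligne--Mumford stacks. The generic stabilizer of $\Y$ is trivial, and $\X\to\Y$ is an $A$-gerbe. Their common coarse space $Y_2=Z_2/J$ is normal and projective, and $Y_2\to Y_1$ is birational.

We will need the following fact:
\begin{equation}\label{Eq:Pic}
\Pic\X\ \text{has no non-zero element killed by}\ |A|.
\end{equation}
To see this, note that $Z_2$ has an $I$-stable dense open subset $\Omega'$ which is also an open subset of $\bbP(V)\times Q$ with complement of codimension at least $2$. So $\Omega'$ has only constant units, and $\Pic[\Omega'/I]=X^*(I)\oplus\bbZ^2$. The kernel of $\Pic[Z_2/I]\to\Pic[\Omega'/I]$ is then free on the boundary divisors. Hence $\Pic[Z_2/I]$ is torsion-free. It is a subgroup of $\Pic\X$, and the quotient is a product of cyclic groups of orders $\ell_a$. This proves \eqref{Eq:Pic}.

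\medskip
\noindent\emph{Step 4: automorphisms of $\Y$.}
Let $\varphi$ be an automorphism of $\Y$, and let $\bar\varphi$ be the induced automorphism of $Y_2$. The prime divisors of $\Y$ whose generic stabilizer has order divisible by $\ell_a$ are exactly those lying over $\Delta_a$. So $\bar\varphi$ preserves the image of each $\Delta_a$ in $Y_2$, and therefore the preimage of each $C_i$.

The pullbacks of $\Theta_0$ and $\Theta_1$ to $Y_2$ are supported on these images. Being $G$-invariant, they have constant multiplicity along each of them, so they too are preserved by $\bar\varphi$. It follows that $\bar\varphi$ fixes the classes of the pullbacks of $\OO(0,w)$ and $\OO(w,0)$. The section rings of these two line bundles define the morphisms $Y_2\to Q$ and $Y_2\to Y$. Hence $\bar\varphi$ descends to an element of $\Gamma$. This element preserves every $C_i$, so it is an element $g$ of $G$.

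Now $\varphi$ and $g$ agree on a dense open subscheme of $\Y$. Two morphisms from a normal Deligne--Mumford stack to a separated one which are isomorphic on a dense open substack are isomorphic \cite[Appendix A]{FMN}. So $\varphi\cong g$.

\medskip
\noindent\emph{Step 5: automorphisms of $\X$.}
Let $\psi$ be an automorphism of $\X$. The stack $\Y$ is the rigidification of $\X$ along the closure of the generic inertia, so $\psi$ induces an automorphism of $\Y$. By Step 4, after composing with a point of $\G$ we may assume that $\psi$ lies over the identity of $\Y$. There is an exact sequence
$$0\to\Pic\Y\to\Pic\X\to X^*(A)\to0,$$
in which the last map is surjective because characters of $A$ extend to $I$. The endomorphism $\psi^*-1$ of $\Pic\X$ factors through $X^*(A)$, so it vanishes by \eqref{Eq:Pic}. Hence $\psi$ acts trivially on $X^*(A)$, and so on the band $A$.

Automorphisms of a banded $A$-gerbe over $\Y$ are classified by $H^1(\Y,A)$. For $n$ dividing $|A|$ we have $H^1(\Y,\mu_n)=(\Pic\Y)[n]$, which is zero by \eqref{Eq:Pic}. So $H^1(\Y,A)=0$, and $\psi$ is isomorphic to the identity.

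We have shown that $G\to\pi_0\AUT\X$ is surjective on $k$-points. It is injective because $G$ acts faithfully on $Y$. A section of the inertia of $\X$ is determined by its value at the generic point, so $A\to\pi_1\AUT\X$ is bijective on $k$-points as well. In characteristic zero, a homomorphism of group schemes locally of finite type which is bijective on $k$-points is an isomorphism. Therefore $\G\to\AUT\X$ is an equivalence.
\end{proof}

\begin{rem}
Our results are confined to a base field, whereas the model for weighted projective stacks in \cite{No} exists over $\bbZ$. The finite index reduction in Proposition \ref{P:efface} uses the field in an essential way. Also, the atlas in Theorem \ref{T:actions}(ii) is only shown to be smooth. We do not prove that it can be chosen to be the frame bundle of a vector bundle when $\X$ is a quotient stack.
\end{rem}

\end{document}
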